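\documentclass[12pt]{article}
\usepackage{times,fullpage,url}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\Ch}{\mathop{\mathrm{Ch}}\nolimits}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Near-Feasible Stable Matchings with Budget Constraints\\ and Arbitrary Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matching with contracts when each hospital has a budget and an \emph{arbitrary} monotone preference over sets of contracts. Stable matchings may fail to exist, and the known ways of restoring them by relaxing budgets rely on additive or similarly structured preferences. We remove this restriction. A planner may fund extra contracts, while a blocking coalition must be affordable under the original budget. Suppose that there are $m$ hospitals and that none can afford more than $k$ contracts. We prove that there is always a matching with no blocking coalition in which each hospital holds $O(\min\{k^{11}4^k,\ k^4\log m\})$ contracts. In particular, the excess is bounded independently of the size of the market. This bound is optimal up to a factor polynomial in $k$: both the term $4^k$ and the term $\log m$ are necessary. If only the total number of contracts matters, $\Theta(k^2)$ contracts per hospital are necessary and sufficient.
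\end{abstract}

\noindent{\small\textbf{\textit{JEL Classification---}} C78, D47}

\section{Introduction}
This paper concerns two-sided, one-to-many matching in which each hospital pays wages from a limited budget and may regard doctors as complements. The two features often occur together: a surgeon is of little use without an anesthetist; a firm can start a project only if it recruits a whole team; a department can open a program only if it hires several people in one field. Either feature alone can destroy stability. The classical existence theorems~\cite{KC,HM} assume that contracts are substitutes, and a budget can violate this assumption even when utilities are additive~\cite{MR,Abizada}.

One response is to look for a \emph{near-feasible} stable matching, as Nguyen and Vohra~\cite{NV} do for markets with couples. For budgets, Kawase and Iwasaki~\cite{KI17} show that one extra wage per hospital suffices when utilities are additive. Nguyen, Nguyen, and Teytelboym~\cite{NNT} treat multidimensional knapsack constraints, again with linear objectives. Kawase and Iwasaki also give a condition on choice functions, called compatibility, that applies to general preferences. They caution that the resulting excess may be unreasonably large, and Example~\ref{ex:da} below shows that it is unbounded. This leaves a basic question open. Can a bounded increase in budgets stabilize \emph{every} market, whatever the hospitals' preferences are?

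The answer depends on what a deviating hospital may spend. If it may spend the increased budget, no bounded increase suffices (Example~\ref{ex:cycle}). We therefore attach the extra money to the matching. A planner funds some additional contracts, and a hospital that deviates must do so with its own budget. We call a matching \emph{unblocked} if no such deviation is profitable. Nothing else is relaxed: each doctor holds at most one contract, no doctor is removed from the market, and an arbitrarily small gain counts as a block.

We show that the answer is then affirmative, and we determine the cost. Let $c(k,m)$ be the least integer $c$ with the following property. Every market with at most $m$ hospitals, none of which can afford more than $k$ contracts, has an unblocked matching that gives each hospital at most $c$ contracts. Our main result is that, for all $k\ge1$ and $m\ge2$,
\begin{equation}\label{eq:main}
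\Omega\!\left(k^2+\frac{\min\{4^k,\log m\}}{k}\right)\ \le\ c(k,m)\ \le\ O\!\left(\min\{k^{11}4^k,\ k^4\log m\}\right).
\end{equation}
Thus $c(k,m)$ equals $\min\{4^k,\log m\}$ up to factors polynomial in $k$. The numbers of doctors and contracts play no role. We also show that some unblocked matching has at most $9k^2m$ contracts in total, which is optimal up to a constant factor. Hence a guarantee for each hospital is exponentially more expensive than a guarantee on average.

Our proofs do not use deferred acceptance. Each hospital makes fractional offers to many more teams than it needs, and a fixed point makes these offers consistent with the doctors' preferences. We then select one team per hospital so that the teams are disjoint. Finally, we place a few \emph{reserve} contracts so that every better team contains a doctor who would refuse to join it. The main difficulty is a doctor who is indispensable to one hospital and has tiny offers from hospitals that she prefers. The first hospital cannot be promised her, and the others cannot hold all such doctors in reserve. We resolve this with two kinds of fallback offers, which give the two terms of the upper bound.

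Several ingredients come from earlier work. Fractional stable outcomes go back to Scarf~\cite{Scarf} and Aharoni and Fleiner~\cite{AF}, and rounding them is the approach of~\cite{NV}. Our fixed point resembles that of Che, Kim, and Kojima~\cite{CKK}. Selecting disjoint sets from well-spread families is the independent transversal problem of Alon~\cite{Alon} and Haxell~\cite{Haxell}. One of our fallbacks is a fractional version of representative families~\cite{Monien}. The $\Omega(k^2)$ bound is a short reduction from the intersecting hypergraphs of Balodis et al.~\cite{BBGJK} and Pabbaraju~\cite{Pab}.

Let us mention other approaches to complementarities. Exact existence is known under structural conditions on preferences~\cite{Huang,Iwase} and in continuum economies~\cite{CKK,AH}. Kawase and Iwasaki~\cite{KI18,KI20} keep the constraints and ignore deviations whose gain is below a given factor, for additive and submodular utilities. Cs\'aji~\cite{Csaji} obtains near-feasible stable matchings in general hypergraphs by changing the capacities of vertices, which in our setting include the doctors. Song, Nguyen, and Lin~\cite{SNL} adjust the capacities of schools that choose by committee. The closest result in spirit is that of Jiang, Munagala, and Wang~\cite{JMW}. They show that giving the outcome more resources than the deviators restores the core of committee elections for all monotone preferences. There a candidate serves all voters at once, whereas hospitals compete for doctors. By~\eqref{eq:main}, their constant factor has no analogue here.

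Section~\ref{sec:pre} describes the model. Section~\ref{sec:imp} gives the impossibility results and lower bounds. Section~\ref{sec:cov} introduces a condition under which fractional offers yield an unblocked matching. Section~\ref{sec:main} proves the three upper bounds, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}
We use the model of~\cite{KI17}. A market consists of finite sets of doctors $D$, hospitals $H$, and contracts $X\subseteq D\times H\times\mathbb{R}_{++}$, together with preferences and budgets $B_H=(B_h)_{h\in H}$. A contract $(d,h,w)$ employs $d$ at $h$ for wage $w$. A doctor and a hospital may have several contracts. For $Y\subseteq X$, let $Y_d$ and $Y_h$ be the contracts in $Y$ that involve $d$ and $h$, and let $w(Y)$ be the total wage. For a vector $y$, we write $y(Y)=\sum_{x\in Y}y_x$. We write $t^+=\max\{t,0\}$, and $\log$ has base two.

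Each doctor $d$ has a strict preference $\succ_d$ over $X_d\cup\{\emptyset\}$. We delete the contracts that she finds unacceptable. The notation $x'\succ x$ means that $x'$ and $x$ involve the same doctor and that she prefers $x'$. Each hospital $h$ has a complete and transitive preference $\succsim_h$ over the subsets of $X_h$ with at most one contract per doctor. We assume only \emph{monotonicity}: $Y\supseteq Y'$ implies $Y\succsim_h Y'$.

A \emph{team} of $h$ is a set $T\subseteq X_h$ with at most one contract per doctor and $w(T)\le B_h$. Throughout, $k\ge1$ is an upper bound on the size of a team and $m=|H|$. Each hospital lists its teams from best to worst, breaking ties arbitrarily, with its own empty team last. The word \emph{precedes} refers to this list.

A \emph{matching} is a set $\mu\subseteq X$ with $|\mu_d|\le1$ for all $d$. The \emph{load} of $h$ is $|\mu_h|$. A contract $x$ is \emph{outbid} if $\mu$ contains some $x'\succ x$. A team $T$ of $h$ \emph{blocks} $\mu$ if $T\succ_h\mu_h$ and no contract of $T$ is outbid. The second condition says that every doctor in $T\setminus\mu$ strictly gains.

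\begin{definition}
A matching is \emph{unblocked} if no team blocks it. It is \emph{$(B_H,B'_H)$-stable} if it is unblocked and $w(\mu_h)\le B'_h$ for all $h$.
\end{definition}

An unblocked matching with loads at most $c$ is $(B_H,B_H')$-stable for $B'_h=c\cdot\overline w_h$, where $\overline w_h$ is the largest wage in $X_h$. We therefore state all bounds in terms of loads.

The \emph{$B'_H$-stability} of~\cite{KI17} differs in that blocking sets may cost up to $B'_h$. The two notions agree for $B'_H\ge B_H$ if each hospital values a set as it values the best team in that set, since every blocking set then contains a blocking team. Any ranking of teams, such as one by profit, induces a monotone preference in this way. Moreover, our upper bounds use only the lists of teams. They remain valid when teams must also satisfy quotas, further budgets, or any other constraints that allow the empty team.

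We use two known results. The first is the skew version of Bollob\'as's theorem.

\begin{lemma}[Frankl~\cite{Frankl}, Kalai~\cite{Kalai}]\label{lem:skew}
Let $T_1,\dots,T_t$ and $R_1,\dots,R_t$ be sets of size at most $k$. If $T_i\cap R_i=\emptyset$ for all $i$ and $T_i\cap R_j\ne\emptyset$ for all $i<j$, then $t\le\binom{2k}{k}$.
\end{lemma}

For the second, consider finitely many independent random variables and a finite family of \emph{bad} events. Each event is determined by a specified nonempty set of variables, its \emph{scope}. For an event $E$, let $N(E)$ be the sum of the probabilities of the bad events whose scope meets that of $E$.

\begin{lemma}[Local lemma~\cite{EL,HSS}]\label{lem:lll}
Suppose that $N(A)\le1/4$ for every bad event $A$. Then the event $G$ that no bad event occurs has positive probability, and $\Pr[E\mid G]\le e^{4N(E)}\Pr[E]$ for every event $E$.
\end{lemma}

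This is the asymmetric local lemma with weights $2\Pr[A]$. The last claim follows from the standard bound $\Pr[E\mid G]\le\Pr[E]\prod_A(1-2\Pr[A])^{-1}$, where $A$ ranges over the bad events whose scope meets that of $E$ (see~\cite{HSS}), and from $1-t\ge e^{-2t}$ on $[0,1/2]$.

\section{Impossibility and Lower Bounds}\label{sec:imp}
All wages in this section equal one, and we identify a hospital's contracts with their doctors. We first show why blocking coalitions must be held to the original budgets.

\begin{example}\label{ex:cycle}
Fix an integer $C\ge2$. There are hospitals $h_1,h_2,h_3$ with budget $2$ and doctors $d_1,d_2,d_3$, with indices modulo $3$. Doctor $d_i$ has contracts with $h_i$ and $h_{i-1}$ and prefers $h_i$. Each hospital also has $C$ private doctors, who have no other contract. The utility of $h_i$ is the number of private doctors it holds, plus $3$ if it holds the pair $\{d_i,d_{i+1}\}$.

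No matching is $B'_H$-stable when $2\le B'_h\le C$ for all $h$. Indeed, a hospital that holds exactly one member of its pair can replace her with an unmatched private doctor. So suppose that each hospital holds its whole pair or neither member. Any two pairs intersect, so for some $i$ no hospital other than $h_i$ holds a pair. Then $d_{i+2}$ is unmatched. With $t=\lfloor B'_{h_{i+1}}\rfloor$, hospital $h_{i+1}$ has utility at most $t$. It obtains $t+1$ from its pair and $t-2$ private doctors, all of whom agree.

In contrast, giving each $h_i$ the doctor $d_i$ and two private doctors is unblocked. The reserve contract with $d_i$ is what prevents $h_{i-1}$ from deviating.
\end{example}

The next example shows that the choice functions of~\cite{KI17} give no bound, even for our notion. A choice function $\Ch_h$ is \emph{substitutable} if a contract chosen from a set is also chosen from every subset that contains it. \emph{Compatibility} implies that $\Ch_h(Y)\succsim_h T$ for every team $T\subseteq Y$.

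\begin{example}\label{ex:da}
A hospital with budget $2$ has utility one if it holds one of the disjoint pairs $\{d_i,d_i'\}$, $i=1,\dots,n$, and zero otherwise. Let $Y=\{d_1,\dots,d_n\}$. Compatibility gives $d_i\in\Ch_h(Y\cup\{d_i'\})$, and substitutability then gives $d_i\in\Ch_h(Y)$. Thus the hospital keeps all $n$ applicants in $Y$.
\end{example}

We now give lower bounds that hold for all unblocked matchings. Pabbaraju~\cite{Pab} proves that, for every $n\ge2$, there is a hypergraph with a two-coloring of its vertices such that any two edges intersect, every edge has size $O(n)$, and every monochromatic set meeting all edges has size $\Omega(n^2)$. Balodis et al.~\cite{BBGJK} had proved this up to polylogarithmic factors.

\begin{theorem}\label{thm:quad}
For all $k\ge1$ and $m\ge2$, there is a market with $m$ hospitals of budget $k$ in which every unblocked matching gives load $\Omega(k^2)$ to at least $\lfloor m/2\rfloor$ hospitals.
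\end{theorem}

\begin{proof}
We may assume that $k$ is large. Take such a hypergraph with $n=\Theta(k)$ and edges of size at most $k$, and let its vertices be the doctors. Each of two hospitals $h_0,h_1$ has utility one if it holds an edge and zero otherwise. Doctors accept both hospitals, and those of color $i$ prefer $h_i$. Since edges intersect, some hospital holds no edge, say $h_0$. In an unblocked matching, every edge must then contain a doctor of color $1$ who is matched to $h_1$. Hence $h_1$ has load $\Omega(k^2)$. Now take $\lfloor m/2\rfloor$ disjoint copies, and add an isolated hospital if $m$ is odd.
\end{proof}

With many hospitals, much larger loads can be forced.

\begin{theorem}\label{thm:lower}
Let $J$ be an integer with $2\le J\le\binom{2k-2}{k-1}$. There is a market with at most $(J+1)^J$ hospitals of budget $k$ in which every unblocked matching gives some hospital load at least $J/2$. Consequently,
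\[
c(k,m)\ge\frac12\left\lfloor\frac{\min\{4^k,\log m\}}{8k}\right\rfloor
\qquad\text{and}\qquad
\sup_m c(k,m)=\Omega(4^k/\sqrt k).
\]
\end{theorem}

The proof is in Appendix~\ref{app}.

\section{New Condition: Covering}\label{sec:cov}
This section reduces our task to choosing one team per hospital together with a fractional set of reserve contracts.

Think of $y\in\mathbb{R}_+^X$ as a vector of fractional offers. The \emph{pressure} on a contract $x$ is
\[
z_x=\sum_{x'\succ x}y_{x'}.
\]
We call $x$ \emph{dead} if $z_x\ge1$, and \emph{marginal} if $z_x<1\le z_x+y_x$. We call $y$ \emph{admissible} if it vanishes on dead contracts. Reading down a doctor's list shows the following facts for admissible $y$.
\begin{itemize}
\item Each doctor has at most one marginal contract. Her dead contracts are exactly those worse than it, and she has none if she has no marginal contract.
\item The offers on her non-marginal contracts sum to less than one.
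\item Every contract $x$ with $y_x>1$ is marginal.
\end{itemize}
A \emph{selection} consists of one team $S_h$ for each hospital $h$, such that no doctor appears in two of these teams and none of them contains a dead contract.

\begin{definition}[Covering]
Let $y$ be admissible. A vector $q\in\mathbb{R}_+^X$ \emph{covers} a selection $(S_h)$ if there is a set $K$ of marginal contracts, disjoint from $\bigcup_hS_h$, such that
\begin{enumerate}
\item[(i)] for each $h$, every team preceding $S_h$ contains a dead contract or a contract in $K$;
\item[(ii)] $\sum_{x'\succeq x}q_{x'}\ge1$ for every marginal $x$, and $\sum_{x'\succ x}q_{x'}\ge1$ for every $x\in K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:cover}
If $q$ covers a selection, then there is an unblocked matching in which each hospital $h$ has load at most $k+\lceil q(X_h)\rceil$.
\end{theorem}

\begin{proof}
Consider a doctor $d$ who is in no selected team and has a marginal contract $x$. Let $A_d=\{x'\mid x'\succ x\}$ if $x\in K$, and $A_d=\{x'\mid x'\succeq x\}$ otherwise. By~(ii), we can scale $q$ down on $A_d$ so that it sums to one. This assigns all such doctors fractionally, with at most $q(X_h)$ going to each hospital $h$. By the integrality of bipartite flows, we can give each such $d$ one contract in $A_d$ so that $h$ receives at most $\lceil q(X_h)\rceil$ contracts. Let $\mu$ consist of these contracts and $\bigcup_hS_h$. It is a matching with the stated loads.

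Every doctor with a marginal contract $x$ now holds a contract at least as good as $x$, and a strictly better one if $x\in K$. For a doctor in a selected team, this holds because her contract is neither dead nor in $K$. Hence all dead contracts and all contracts in $K$ are outbid. If $T$ is a team with $T\succ_h\mu_h$, then $T\succ_hS_h$ by monotonicity, so $T$ precedes $S_h$. By~(i), $T$ contains an outbid contract and does not block.
\end{proof}

\section{Near-Feasible Stable Matchings}\label{sec:main}
All three constructions generate offers by Algorithm~\ref{alg}. A hospital goes down its list and gives a weight $a(T)$ to each team. The \emph{usage} $u_x$ of a contract may not exceed a cap $\gamma_x$. The hospital continues until weight $M$ would survive the loss of any $r$ contracts.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\Input{hospital $h$, caps $\gamma\in\mathbb{R}_+^{X_h}$, $M>0$, $r\in\{0,k\}$\quad\textbf{output:} $a$, $u$}
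\caption{Fractional offers}\label{alg}
$\mathcal R\leftarrow\{R\subseteq X_h\mid |R|\le r\}$\;
$u_x\leftarrow0$ for all $x\in X_h$, and $\sigma_R\leftarrow0$ for all $R\in\mathcal R$\;
\For{each team $T$ of $h$, in the order of its list}{
 $\mathit{room}\leftarrow\max\{(M-\sigma_R)^+\mid R\in\mathcal R,\ R\cap T=\emptyset\}$\;
 $a(T)\leftarrow\min\bigl(\{\mathit{room}\}\cup\{\gamma_x-u_x\mid x\in T\}\bigr)$\;
 add $a(T)$ to $u_x$ for all $x\in T$, and to $\sigma_R$ for all $R\in\mathcal R$ disjoint from $T$\;
}
\end{algorithm}

We call $x$ \emph{exhausted} if $u_x=\gamma_x$ at the end. For $R\in\mathcal R$, let $\cF_{h,R}$ be the set of teams $T$ such that $a(T)>0$, $T\cap R=\emptyset$, and $\sigma_R<M$ when $T$ is reached. Let $b=\binom{2k}{k}\le4^k$.

\begin{lemma}\label{lem:alg}
The outputs of Algorithm~\ref{alg} are continuous in $\gamma$ and have the following properties.
\begin{enumerate}
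\item[(a)] The total weight of $\cF_{h,R}$ lies in $[M,2M]$.
\item[(b)] If $S\in\cF_{h,R}$, $T$ precedes $S$, and $T\cap R=\emptyset$, then $T\setminus S$ contains an exhausted contract.
\item[(c)] If $r=0$, the total weight of all teams is $M$, and every team of positive weight is in $\cF_{h,\emptyset}$. If $r=k$, the total weight is at most $4bM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algorithm composes finitely many sums, maxima, and minima, so it is continuous.

(a) The empty team comes last and raises every $\sigma_R$ to at least $M$. The family $\cF_{h,R}$ consists of the teams that increase $\sigma_R$ until it first reaches $M$, and each weight is at most $M$.

(b) We have $\sigma_R<M$ after $T$ is processed, so $a(T)<\mathit{room}$. Hence $u_x=\gamma_x$ for some $x\in T$ at that point. All later teams containing $x$ get weight zero, so $x\notin S$.

(c) The case $r=0$ is immediate. Let $r=k$. For each $T$ with $a(T)>0$, let $R_T$ attain the maximum that defines $\mathit{room}$. Then $T\cap R_T=\emptyset$, and the teams that precede $T$ and avoid $R_T$ have total weight less than $M$. Sample each team independently with probability $a(T)/(2M)$. Keep a sampled team $T$ if every earlier sampled team meets $R_T$. By the union bound, $T$ is kept with probability at least $a(T)/(4M)$. By Lemma~\ref{lem:skew}, at most $b$ teams are kept in any outcome. Taking expectations proves the claim.
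\end{proof}

Caps will depend on pressures. For $0<\tau\le1/2$ and $L\ge1$, let $\gamma_{\tau,L}(z)$ equal $L$ for $z\le\tau/2$, equal $(1-z)^+$ for $z\ge\tau$, and be linear in between. This function is continuous and at least $(1-z)^+$. If the caps are $\gamma_x=\gamma_{\tau,L}(z_x)$ and all usages are less than $L$, then
\begin{equation}\label{eq:cap}
\begin{gathered}
z_x\ge1\ \Rightarrow\ u_x=0,\qquad u_x>1\ \Rightarrow\ z_x<\tau,\\
x\text{ is exhausted}\ \Rightarrow\ z_x>\tau/2\ \text{ and }\ z_x+u_x\ge1.
\end{gathered}
\end{equation}

Finally, a team $U$ \emph{attacks} a contract $x$ of a \emph{different} hospital if $U$ contains some $x'\succ x$. It attacks a team if it attacks one of that team's contracts. If teams of two different hospitals share a doctor, then one of them attacks the other.

\subsection{An Optimal Bound on the Total Load}
We begin with the simplest construction. When only the total load matters, a doctor held in reserve can be given her favorite contract.

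Let $M=8k$ and $r=0$. Given $y\in[0,M]^X$, let $\gamma_x=M+1$ if $x$ is its doctor's favorite contract, and $\gamma_x=(1-z_x)^+$ otherwise. Run Algorithm~\ref{alg} at every hospital. The map $y\mapsto u$ is continuous and sends $[0,M]^X$ to itself. By Brouwer's theorem it has a fixed point $y$, which is clearly admissible.

\begin{lemma}\label{lem:sel0}
There is a selection with $a(S_h)>0$ for all $h$.
\end{lemma}

\begin{proof}
Suppose that $y_x>0$. We claim that the other contracts of the same doctor have total offer at most one. If her favorite contract has offer at least one, then all her other contracts are dead, so $x$ is the favorite and the claim holds. Otherwise the caps keep her total offer at most one.

Draw $S_h=T$ with probability $a(T)/M$, independently across hospitals. For each two teams of different hospitals that share a doctor, declare it bad that both are drawn. By the claim, the bad events involving a given hospital have total probability at most $k/M=1/8$. Each bad event involves two hospitals, so Lemma~\ref{lem:lll} applies. Teams of positive weight contain no dead contract.
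\end{proof}

\begin{theorem}\label{thm:total}
Every market has an unblocked matching with at most $9k^2m$ contracts.
\end{theorem}

\begin{proof}
Take the selection of Lemma~\ref{lem:sel0}. An exhausted contract is not a favorite, and it is dead or marginal. Let $K$ be the set of exhausted marginal contracts outside $\bigcup_hS_h$. Then condition~(i) follows from Lemma~\ref{lem:alg}(b). Let $q$ be the indicator vector of the favorite contracts of the doctors who have a marginal contract. Condition~(ii) holds. Each such doctor has total offer at least one, so $q(X)\le y(X)\le kMm$. Since $q$ is integral, Theorem~\ref{thm:cover} gives at most $km+8k^2m$ contracts.
\end{proof}

By Theorem~\ref{thm:quad}, this is optimal up to the constant.

\subsection{A Bound Independent of the Market Size}
The preceding construction may place all reserves at one popular hospital. To bound every load, we place reserves only in proportion to offers. A hospital must then be prepared to lose contracts on which it relies heavily. We show that it is enough to prepare for an attack by a single team.

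Let
\[
r=k,\qquad s=100k^2,\qquad \rho=\frac1{256k^2s^3},\qquad M=\frac s\rho=O(k^{10}).
\]
Given $y\in[0,4bM]^X$, run Algorithm~\ref{alg} with caps $\gamma_{1/2,\,4bM+1}(z_x)$. By Lemma~\ref{lem:alg} and Brouwer's theorem, there is a fixed point $y=u$. It is admissible by~\eqref{eq:cap}, and $y(X_h)\le n_0:=4kbM$ for all $h$.

Call $x$ \emph{heavy} if $y_x>1$ and \emph{light} otherwise. Heavy contracts are marginal, so each doctor has at most one. Each hospital has at most $n_0$. For a team $U$, let $R_h(U)$ be the set of heavy contracts of $h$ that $U$ attacks. Then $\sum_h|R_h(U)|\le k$.

\begin{lemma}\label{lem:mark}
We can mark some teams of positive weight so that none of the following occurs.
\begin{enumerate}
\item[(A)] A marked team $U$ attacks a light contract of a marked team $T$.
\item[(B)] For some $h$, there are marked teams $T_0,U,T_1,W$ with $W\ne U$ such that $T_0\in\cF_{h,\emptyset}$, $U$ attacks a heavy contract of $T_0$, $T_1\in\cF_{h,R_h(U)}$, and $W$ attacks a heavy contract of $T_1$.
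\item[(C)] For some $h$ and some set $R$ of at most $k$ heavy contracts of $h$, no team in $\cF_{h,R}$ is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark each team $T$ of positive weight independently with probability $p_T=1-e^{-\rho a(T)}\le\rho a(T)$. Each instance of (A), (B), or (C) is a bad event. We use three estimates.
\begin{itemize}
\item For fixed $T$, the teams that attack $T$ have total $p$ at most $k\rho$, since $z_x<1$ for all $x\in T$.
\item For fixed $U$, the teams in which $U$ attacks a light contract have total $p$ at most $2k\rho$, since the light contracts of a doctor have total offer at most two.
\item Each family $\cF_{h,R}$ has total $p$ at most $2s$, by Lemma~\ref{lem:alg}(a).
\end{itemize}

Fix a team $Z$. The events of type (A) that involve $Z$ have total probability at most $3k\rho\,p_Z$. In an event of type (B), the four teams are distinct, because $T_0$ meets $R_h(U)$ and $T_1$ does not. If $Z$ is $T_0$ or $T_1$, summing over the other three teams gives at most $2s(k\rho)^2p_Z$ for each role. If $Z$ is $U$ or $W$, there are at most $k$ choices of $h$. Summing over $T_0$, $T_1$, and the other attacker then gives at most $k(2s)^2k\rho\,p_Z$ for each role. Altogether, the events of types (A) and (B) that involve $Z$ have total probability at most
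\[
(3k\rho+4k^2s\rho^2+8k^2s^2\rho)\,p_Z\le16k^2s^2\rho\,p_Z=\frac{p_Z}{16s}.
\]
The scope of any bad event $A$ has total $p$ at most $2s$. Hence these two types contribute at most $1/8$ to $N(A)$.

An event of type (C) has probability at most $e^{-\rho M}=e^{-s}$, and each hospital has at most $(n_0+1)^k$ such events. Since $n_0=1024\cdot10^8k^{11}b$, we have $\ln(n_0+1)\le28k$. The scope of $A$ involves at most three hospitals, so type (C) contributes at most $3e^{-72k^2}<1/8$. Lemma~\ref{lem:lll} completes the proof.
\end{proof}

\begin{theorem}\label{thm:exp}
Every market has an unblocked matching with all loads $O(k^{11}4^k)$.
\end{theorem}

\begin{proof}
Fix a marking as in Lemma~\ref{lem:mark}. For a set $R$ of at most $k$ heavy contracts of $h$, let $T_{h,R}$ be the first marked team of $h$ that is disjoint from $R$. Since (C) does not occur, this team exists and belongs to $\cF_{h,R}$. Call the teams $T_{h,R}$ \emph{candidates}. List the distinct candidates of $h$ in order, each with one set $R$ that defines it. Each candidate avoids its own set and meets the sets of all later candidates. By Lemma~\ref{lem:skew}, $h$ has at most $b$ candidates.

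If no candidate attacks $T_{h,\emptyset}$, let $R_h=\emptyset$. Otherwise choose a candidate $U$ that attacks it, and let $R_h=R_h(U)$. Put $S_h=T_{h,R_h}$.

We claim that no candidate attacks $S_h$. Only the second case needs an argument. Since (A) does not occur, all attacks between marked teams are on heavy contracts. The team $U$ does not attack $S_h$, because $S_h$ avoids $R_h(U)$. No other candidate does, because (B) does not occur. Hence $(S_h)$ is a selection.

Let $K$ consist of $\bigcup_hR_h$ and the exhausted marginal contracts outside $\bigcup_hS_h$. By Lemma~\ref{lem:alg}(b), a team preceding $S_h$ either meets $R_h$ or contains an exhausted contract outside $S_h$. Exhausted contracts are dead or marginal by~\eqref{eq:cap}, so condition~(i) holds.

Let $q$ be $4y$ plus the indicator vector of the union of all candidates. The first part of condition~(ii) follows from $q\ge y$. If $x\in K$ is exhausted, then $4z_x>1$ by~\eqref{eq:cap}. If $x\in R_h$, then some candidate contains a contract $x'\succ x$. Thus $q$ covers the selection. Finally, $q(X_h)\le4n_0+kb=O(k^{11}4^k)$, and we apply Theorem~\ref{thm:cover}.
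\end{proof}

By Theorem~\ref{thm:lower}, the base $4$ cannot be lowered.

\subsection{A Logarithmic Bound}
Preparing for every possible attack takes exponentially many fallbacks. We now use only $O(\log m)$ of them. In its $j$th fallback, a hospital relies heavily only on contracts whose pressure is below $2^{-j}/k$. Later fallbacks need reserves that are larger relative to the offers, but they are used correspondingly less often.

Let
\[
r=0,\qquad M=300k^2,\qquad J=\lceil\log m\rceil+5,\qquad \tau_j=2^{-j}/k.
\]
A \emph{round} is a pair $v=(h,j)$ with $1\le j\le J$. Given $y\in[0,JM]^X$, round $(h,j)$ runs Algorithm~\ref{alg} from scratch for $h$ with caps $\gamma_{\tau_j,M+1}(z_x)$. Denote its outputs by $a_v$ and $u^j$. By Brouwer's theorem, there is $y$ with $y_x=\sum_ju_x^j$ for all $x$. It is admissible by~\eqref{eq:cap}, and $y(X_h)\le kMJ$. Independently for each round $v$, draw a team $V_v$ with distribution $a_v/M$.

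Call $x\in X_h$ \emph{heavy in round $(h,j)$} if $u^j_x>1$, and \emph{light} in that round otherwise. If $x$ is heavy in some round, then it is marginal, and we let $j(x)$ be the last index at which it is heavy. A team \emph{activates} $(h,j+1)$ if it attacks some $x\in X_h$ with $j(x)=j$. Here we allow $j=J$. Each doctor has at most one marginal contract, so a team activates at most $k$ pairs.

Let $\pi_v=\sum_\alpha\Pr[V_\alpha\text{ activates }v]$, where $\alpha$ ranges over all rounds. For every contract $x$,
\begin{equation}\label{eq:att}
\sum_\alpha\Pr[V_\alpha\text{ attacks }x]\le z_x/M.
\end{equation}
At most $kM$ contracts are heavy in round $(h,j)$, and each has $z_x<\tau_j$. Therefore
\begin{equation}\label{eq:pi}
\pi_{(h,j+1)}\le2^{-j}\qquad(1\le j\le J).
\end{equation}

We say that a team \emph{spoils} round $v$ if it attacks a contract of $V_v$ that is light in $v$. The bad events are as follows, where $\alpha$ and $\beta$ are rounds of hospitals other than $h$, possibly equal.
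\begin{enumerate}
\item[(A)] $V_\beta$ spoils $v=(h,1)$.
\item[(B)] $V_\alpha$ activates $v=(h,j)$ and $V_\beta$ spoils $v$, where $2\le j\le J$.
\item[(C)] $V_\alpha$ activates $(h,J+1)$.
\end{enumerate}
Let $G$ be the event that none of them occurs.

\begin{lemma}\label{lem:good}
We have $\Pr[G]>0$. If an event $E$ is determined by the draws of $t$ rounds, then $\Pr[E\mid G]\le2^t\Pr[E]$.
\end{lemma}

\begin{proof}
Drawn teams contain no dead contract. Hence~\eqref{eq:att} gives $\sum_\beta\Pr[V_\beta\text{ spoils }v]\le k/M$ for each $v$. For a fixed team $U$, let $e_v(U)$ be the probability that $U$ spoils $v$. A doctor's non-marginal contracts have total usage less than one over all rounds. Her marginal contract belongs to one hospital and has usage at most one in each round in which it is light. Summing over the doctors of $U$ gives
\[
e_v(U)\le\frac{2k}M\qquad\text{and}\qquad\sum_{v=(h,j)}2^{1-j}e_v(U)\le\frac{3k}M.
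\]
We combine these bounds with~\eqref{eq:pi}, independence, and the fact that a team activates at most $k$ pairs. The following table bounds the total probability of the bad events in which a fixed round plays a given role.
\[
\begin{array}{l|ccc}
 & \text{as }v & \text{as }\alpha & \text{as }\beta\\\hline
\text{(A)} & k/M & & 3k/M\\
\text{(B) with }\alpha\ne\beta & k/M & k^2/M & 3k/M\\
\text{(B) with }\alpha=\beta & 2k/M & \multicolumn{2}{c}{2k^2/M}
\end{array}
\]
In the last row, we condition on $V_\alpha$ and use $e_v(V_\alpha)\le2k/M$. The entries sum to at most $13k^2/M=13/300$. By~\eqref{eq:pi}, all events of type (C) have total probability at most $m2^{-J}\le1/32$. So the bad events involving a given round have total probability less than $1/12$. Each bad event involves at most three rounds, and Lemma~\ref{lem:lll} applies. It gives the factor $e^{t/3}\le2^t$.
\end{proof}

We next account for the reserves. For a round $v=(h,j)$, let $K_v$ be the set of contracts $x$ that are exhausted in $v$ and satisfy $z_x<1/(4k)$. By~\eqref{eq:cap}, each such $x$ is marginal, has $z_x>\tau_j/2$, and has usage more than $1/2$ in $v$. Hence $K_{(h,1)}=\emptyset$ and $|K_v|\le2kM$. Define
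\[
q^v_{x'}=\begin{cases}y_{x'}/z_x&\text{if }x'\succ x\text{ for some }x\in K_v,\\0&\text{otherwise.}\end{cases}
\]
The contract $x$ is unique if it exists, because it is marginal. We have $\sum_{x'\succ x}q^v_{x'}=1$ for all $x\in K_v$, and $q^v(X)\le2kM$. Let
\[
q=4k\,y+\sum_\alpha\ \sum_{\text{rounds }v\text{ activated by }V_\alpha}q^v.
\]

\begin{lemma}\label{lem:load}
For some outcome in $G$, we have $q(X_g)\le38k^2MJ$ for every hospital $g$.
\end{lemma}

\begin{proof}
Fix $g$. Let $Y_\alpha$ be the sum of $q^v(X_g)$ over the rounds $v$ that $V_\alpha$ activates. It depends only on $V_\alpha$ and lies in $[0,\Lambda]$, where $\Lambda=2k^2M$.

Consider $x'\in X_g$ that is better than a marginal contract $x\in X_h$. If $x\in K_{(h,j)}$, then $z_x>\tau_j/2$, that is, $2^{1-j}<4kz_x$. The numbers $2^{1-j}$ for such $j$ sum to at most $8kz_x$. By~\eqref{eq:pi}, we obtain $\sum_v\pi_vq^v_{x'}\le8k\,y_{x'}$. For all other $x'$, this sum is zero. Thus
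\[
\sum_\alpha\E Y_\alpha\le8k\,y(X_g)\le4\Lambda J.
\]
Put $f_\alpha=e^{Y_\alpha/\Lambda}-1$, so that $0\le f_\alpha\le2Y_\alpha/\Lambda$. Expanding the product $\prod_\alpha(1+f_\alpha)$ over sets $I$ of rounds and applying Lemma~\ref{lem:good} to each term gives
\[
\E\Bigl[e^{\sum_\alpha Y_\alpha/\Lambda}\Bigm| G\Bigr]
=\sum_I\E\Bigl[\prod_{\alpha\in I}f_\alpha\Bigm| G\Bigr]
\le\prod_\alpha(1+2\E f_\alpha)\le e^{16J}.
\]
By Markov's inequality, $\Pr[\sum_\alpha Y_\alpha>17\Lambda J\mid G]\le e^{-J}<1/m$. By the union bound, some outcome in $G$ has $q(X_g)\le4k^2MJ+17\Lambda J=38k^2MJ$ for all $g$.
\end{proof}

\begin{theorem}\label{thm:log}
Every market with $m\ge2$ has an unblocked matching with all loads $O(k^4\log m)$.
\end{theorem}

\begin{proof}
Fix an outcome as in Lemma~\ref{lem:load}. Let $j_h$ be the largest $j$ such that some drawn team activates $(h,j)$, and let $j_h=1$ if there is none. Since (C) does not occur, $j_h\le J$. Put $v_h=(h,j_h)$ and $S_h=V_{v_h}$.

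No drawn team attacks a contract $x\in S_h$. If $x$ is light in $v_h$, an attack would be an event of type (A) or (B). If $x$ is heavy in $v_h$, then $j(x)\ge j_h$, and an attack would activate $(h,j(x)+1)$, contrary to the choice of $j_h$. Hence $(S_h)$ is a selection.

Let $K$ consist, for each $h$, of the marginal contracts in $X_h\setminus S_h$ that are exhausted in $v_h$. Condition~(i) follows from Lemma~\ref{lem:alg}(b) and~\eqref{eq:cap}. The first part of condition~(ii) follows from $q\ge y$. Now let $x\in K\cap X_h$. If $z_x\ge1/(4k)$, the term $4ky$ gives $\sum_{x'\succ x}q_{x'}\ge1$. Otherwise $x\in K_{v_h}$. Then $j_h\ge2$, so $v_h$ is activated and $q\ge q^{v_h}$, which gives the same inequality. Theorem~\ref{thm:cover} yields loads at most $k+38k^2MJ=O(k^4\log m)$.
\end{proof}

Combining Theorems~\ref{thm:quad}, \ref{thm:lower}, \ref{thm:exp}, and~\ref{thm:log}, we obtain our main result.

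\begin{theorem}
The bounds~\eqref{eq:main} hold for all $k\ge1$ and $m\ge2$. In particular, every market with monotone preferences has a $(B_H,B'_H)$-stable matching with
\[
B'_h=O\bigl(\min\{k^{11}4^k,\ k^4\log m\}\bigr)\cdot\overline w_h\qquad\text{for all }h\in H.
\]
\end{theorem}

\section{Conclusion}\label{sec:conc}
We have shown that a bounded number of extra contracts stabilizes every budget-constrained market with monotone preferences, provided that deviating hospitals spend only their own budgets. The worst-case load is $\min\{4^k,\log m\}$ up to factors polynomial in $k$, and the worst-case average load is $\Theta(k^2)$. The lower bounds show that the single extra wage of the additive case cannot be retained under general complementarities.

Our results concern existence. They rely on Brouwer's theorem, and we claim neither a polynomial-time algorithm nor strategy-proofness. We have also not optimized the constants or the powers of $k$. It remains open whether load $O(k^2\log m)$ always suffices, and which natural classes of complementary preferences need only a constant-factor increase in budgets.

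\begin{thebibliography}{99}\small
\bibitem{Abizada} A.~Abizada. Stability and incentives for college admissions with budget constraints. \emph{Theoretical Economics}, 11(2):735--756, 2016.
\bibitem{AF} R.~Aharoni and T.~Fleiner. On a lemma of Scarf. \emph{J. Combin. Theory Ser. B}, 87(1):72--80, 2003.
\bibitem{Alon} N.~Alon. The linear arboricity of graphs. \emph{Israel J. Math.}, 62:311--325, 1988.
\bibitem{AH} E.~M. Azevedo and J.~W. Hatfield. Existence of equilibrium in large matching markets with complementarities. Working paper, 2018.
\bibitem{BBGJK} K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari. Unambiguous DNFs and Alon--Saks--Seymour. In \emph{FOCS}, pages 116--124, 2021.
\bibitem{CKK} Y.-K. Che, J.~Kim, and F.~Kojima. Stable matching in large economies. \emph{Econometrica}, 87(1):65--110, 2019.
\bibitem{Csaji} G.~Cs\'aji. Near-feasible solutions to complex stable matching problems. arXiv:2502.02503, 2025.
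\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, pages 609--627, 1975.
\bibitem{Frankl} P.~Frankl. An extremal problem for two families of sets. \emph{European J. Combin.}, 3:125--127, 1982.
\bibitem{HSS} B.~Haeupler, B.~Saha, and A.~Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM}, 58(6), 2011.
\bibitem{HM} J.~W. Hatfield and P.~R. Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4):913--935, 2005.
\bibitem{Haxell} P.~E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.}, 11:245--248, 1995.
\bibitem{Huang} C.~Huang. Stable matching: An integer programming approach. \emph{Theoretical Economics}, 18(1), 2023.
\bibitem{Iwase} T.~Iwase, B.~Rastegari, S.~Stein, and E.~H. Gerding. Computing stable matchings under complementarities and preference misalignment. arXiv:2610.06337, 2026.
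\bibitem{JMW} Z.~Jiang, K.~Munagala, and K.~Wang. Approximately stable committee selection. In \emph{STOC}, 2020.
\bibitem{Kalai} G.~Kalai. Intersection patterns of convex sets. \emph{Israel J. Math.}, 48:161--174, 1984.
\bibitem{KI17} Y.~Kawase and A.~Iwasaki. Near-feasible stable matchings with budget constraints. In \emph{IJCAI}, 2017. Extended version: arXiv:1705.07643.
\bibitem{KI18} Y.~Kawase and A.~Iwasaki. Approximately stable matchings with budget constraints. arXiv:1711.07359, 2017.
\bibitem{KI20} Y.~Kawase and A.~Iwasaki. Approximately stable matchings with general constraints. arXiv:1907.04163, 2019.
\bibitem{KC} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6):1483--1504, 1982.
\bibitem{MR} S.~J. Mongell and A.~E. Roth. A note on job matching with budget constraints. \emph{Economics Letters}, 21(2):135--138, 1986.
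\bibitem{Monien} B.~Monien. How to find long paths efficiently. \emph{Ann. Discrete Math.}, 25:239--254, 1985.
\bibitem{NNT} H.~Nguyen, T.~Nguyen, and A.~Teytelboym. Stability in matching markets with complex constraints. \emph{Management Science}, 67(12), 2021.
\bibitem{NV} T.~Nguyen and R.~Vohra. Near-feasible stable matchings with couples. \emph{American Economic Review}, 108(11):3154--3169, 2018.
\bibitem{Pab} C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533, 2026.
\bibitem{Scarf} H.~E. Scarf. The core of an $N$ person game. \emph{Econometrica}, 35(1):50--69, 1967.
\bibitem{SNL} H.~Song, T.~Nguyen, and Y.-S. Lin. Matching with committee preferences. arXiv:2602.19009, 2026.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{app}
\begin{proof}
We first recall a standard construction of set pairs. For all integers $i,j\ge0$, there is a sequence of $\binom{i+j}{i}$ pairs $(C_l,R_l)$ with $|C_l|\le i$, $|R_l|\le j$, and
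\begin{equation}\label{eq:pairs}
C_l\cap R_{l'}\ne\emptyset\iff l<l'.
\end{equation}
If $i=0$ or $j=0$, take the single pair $(\emptyset,\emptyset)$. Otherwise, concatenate the sequences for $(i-1,j)$ and $(i,j-1)$, built on disjoint ground sets. Then add one new element to every $C_l$ of the first sequence and to every $R_l$ of the second. We use the first $J$ pairs for $i=j=k-1$ and denote their ground set by $P$.

\medskip\noindent\textbf{The market.}
Let $Q=J+1$. There are $Q^{J-1}$ \emph{local} hospitals. For each level $l=1,\dots,J$, partition them into $Q^{J-l}$ groups of equal size, and create one \emph{regional} hospital of level $l$ for each group. The number of hospitals is less than $3Q^{J-1}\le Q^J$. All wages are one and all budgets are $k$.

Each local hospital $g$ has its own doctors: a copy $P(g)$ of $P$, and $e_{g,1},\dots,e_{g,J}$. Let $C_l(g)$ and $R_l(g)$ be the copies of $C_l$ and $R_l$. Let $t_l(g)$ be the regional hospital of level $l$ whose group contains $g$. Contracts and preferences are as follows.
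\begin{itemize}
\item A doctor in $P(g)$ has a contract with $g$, and a contract with $t_l(g)$ for each $l$ such that she lies in $R_l(g)$. She prefers higher levels and ranks $g$ last.
\item Doctor $e_{g,l}$ has contracts with $g$ and $t_l(g)$, and she prefers $g$.
\item Local hospital $g$ desires the teams $C_l(g)\cup\{e_{g,l}\}$. Its utility is $J+1-l$ for the least $l$ such that it holds the $l$th team, and zero if it holds none.
\item A regional hospital of level $l$ desires the teams $R_l(g)\cup\{e_{g,l}\}$ for the hospitals $g$ in its group. Its utility is one if it holds one of them, and zero otherwise.
\end{itemize}
These preferences are monotone, and every desired team has at most $k$ contracts.

\medskip\noindent\textbf{The loads.}
Suppose that $\mu$ is unblocked and all loads are less than $J/2$. Fix a level $l$. Call a regional hospital $t$ of level $l$ \emph{clean} if, for every $g$ in its group, no doctor of $P(g)$ is matched at a level above $l$. There are fewer than $Q^{J-l}/J$ hospitals above level $l$, so they hold fewer than $Q^{J-l}/2$ doctors. Hence more than half of the hospitals of level $l$ are clean.

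Let $t$ be clean. We claim that $t$ holds no desired team. Suppose that it holds $R_l(g)\cup\{e_{g,l}\}$. Then $g$ holds none of its first $l$ desired teams: the first $l-1$ meet $R_l(g)$ by~\eqref{eq:pairs}, and the $l$th contains $e_{g,l}$. Also by~\eqref{eq:pairs}, the doctors of $C_l(g)$ have regional contracts only at levels above $l$. Since $t$ is clean, they are unmatched or matched to $g$. Doctor $e_{g,l}$ prefers $g$ to $t$. Thus $g$ blocks with $C_l(g)\cup\{e_{g,l}\}$, which proves the claim.

It follows that each desired team $R_l(g)\cup\{e_{g,l}\}$ of $t$ contains an outbid contract. Since $t$ is clean, this is not the contract of a doctor in $R_l(g)$. Hence $e_{g,l}$ is matched to $g$ for every $g$ in the group of $t$.

We have shown that, for each of the $J$ levels $l$, more than half of the local hospitals $g$ hold $e_{g,l}$. The average load of the local hospitals therefore exceeds $J/2$, a contradiction.

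\medskip\noindent\textbf{The consequences.}
Let $J=\lfloor\min\{4^k,\log m\}/(8k)\rfloor$. If $J\le1$, the first bound follows from $c(k,m)\ge1$. Otherwise,
\[
J\le\frac{4^{k-1}}{2k-1}\le\binom{2k-2}{k-1}\qquad\text{and}\qquad(J+1)^J\le2^{2kJ}\le m,
\]
so $c(k,m)\ge J/2$. The second bound follows by taking $J=\binom{2k-2}{k-1}=\Theta(4^k/\sqrt k)$.
\end{proof}

\end{document}
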